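\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\blo}{\underline\beta}
\newcommand{\bhi}{\overline\beta}

\title{A short proof of the $\log\log n$ rate\\ for adaptive testing at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong (2015) showed that a one-sided test on a regression function at a point must pay a $\log\log n$ penalty to adapt to an unknown H\"older exponent, and that a nearest neighbor test pays no more. We give a short proof of both statements. The lower bound needs no mixture of alternatives: the pigeonhole principle yields a scale that a given test almost ignores, and a single alternative at that scale defeats the test. Neither half uses empirical process theory or the law of the iterated logarithm. A small change in the argument gives the sharp constant whose existence Armstrong conjectured.
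\end{abstract}

\section{Introduction}

The data are i.i.d.\ real pairs $(X_i,Y_i)$, $i=1,\dots,n$, from the model
\begin{equation}\label{model}
Y_i=g(X_i)+\varepsilon_i,\qquad \varepsilon_i\mid X_i\sim N(0,\sigma^2(X_i)),\qquad X_i\sim F_X.
\end{equation}
Both $F_X$ and $\sigma$ are fixed, so we write $P_g$ and $E_g$ for probability and expectation. The only assumption is local: for some $\eta\in(0,1]$,
\begin{equation}\label{reg}
\eta t\le F_X(t)-F_X(-t)\le t/\eta\quad(0<t<\eta),\qquad
\eta\le\sigma^2(x)\le1/\eta\quad(|x|<\eta).
\end{equation}
The null hypothesis is one of
\begin{align}
H_0&: g=0\text{ on the support of }F_X,\label{eqnull}\\
H_0&: g\le0\text{ on the support of }F_X.\label{ineqnull}
\end{align}
For $b,L>0$ and $0\le\beta\le1$, the alternative is
\[
\G(b,L,\beta)=\{g: g(0)\ge b,\ |g(x)-g(x')|\le L|x-x'|^\beta\text{ for all }x,x'\}.
\]
A test is a measurable function of the data with values in $[0,1]$, and the level $\alpha\in(0,1)$ is fixed.

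When $\beta$ is known, the smallest detectable $b$ is of order $n^{-\beta/(2\beta+1)}$; see \citet{LT}. \citet{A} proved that when one test must serve an interval of exponents, the order becomes
\[
b_\beta=(n/\log\log n)^{-\beta/(2\beta+1)}.
\]
He applied this to confidence bounds for a monotone function at a boundary and to regression discontinuity designs. His proof is the only one we know. For the lower bound, it averages the likelihood ratios of order $\log n$ alternatives and controls the variance of the average by a double sum over pairs of scales. This is done given the design, in terms of the ranks of the $|X_i|$, and the uniform ratio theorem of \citet{W} converts ranks to distances. The upper bound uses that theorem again, along with the law of the iterated logarithm.

Our lower bound starts from the test instead of the alternatives. Reveal the responses outward from the origin, one scale at a time, and follow the conditional rejection probability under the null. This is a martingale in $[0,1]$, so among $M$ scales there is one whose increment has second moment at most $1/M$. Put a single bump at that scale. The responses beyond the bump carry no signal, those at smaller scales are too few to matter, and those in between hardly move the test. The bump is therefore missed if its squared signal-to-noise ratio is a small multiple of $\log M$. There is room for a power of $\log n$ scales, which explains the $\log\log n$.

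No prior is chosen, and no two alternatives are ever compared. A separate saving comes from integrating over the design in the one second moment we need, which makes Wellner's theorem unnecessary. For the upper bound we keep Armstrong's test and his outline, and replace both limit theorems by the inequalities of Doob and Chebyshev.

The ingredients have a history. Mixtures are the usual route to lower bounds in nonparametric testing; see \citet{S}, \citet{LT} and \citet{DS}. Our bumps have the same shape as Armstrong's, and Lemma~\ref{two} is the inequality of \citet{H} and \citet{CR} written for model~\eqref{model}. Finding a good scale by orthogonality and pigeonholing is the energy increment argument of combinatorics and harmonic analysis; see \citet{B} and the account in \citet[Section~4]{T}. We have not seen it applied to a test function to bound the cost of adaptation. The nearest statistical arguments we know concern sequential problems, where iterated logarithm bounds go back to \citet{F}, and where \citet{DH} obtain one by adding up testing errors over scales. The dyadic blocks in Section~\ref{pfupper} come from the classical proof of the law of the iterated logarithm; see \citet{Ga} for finite sample versions.

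\section{Results}

The two theorems of this section are Theorems 2.1 and 2.2 of \citet{A}, with explicit constants. We begin with the lower bound. Write $\G_{|x|\downarrow}$ for the functions that are nondecreasing to the left of the origin and nonincreasing to its right.

\begin{theorem}\label{lower}
Let $0<\blo<\bhi\le1$ and $C_*=\min\{L,\eta/3\}$. Every sequence of tests with $\limsup_nE_0\phi_n\le\alpha$ satisfies
\[
\limsup_n\ \inf_{\beta\in[\blo,\bhi]}\ \inf_{g\in\G(C_*b_\beta,L,\beta)\cap\G_{|x|\downarrow}}E_g\phi_n\le\alpha .
\]
\end{theorem}

Only the level at $g=0$ is used, so the theorem applies to both \eqref{eqnull} and \eqref{ineqnull}.

To define the test that attains this rate, order the observations so that $|X_{(1)}|\le\dots\le|X_{(n)}|$, breaking ties by index, and let $Y_{(i)}$ be the response at $X_{(i)}$. Section~\ref{secties} treats the convention in which all tied points are included. Put
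\[
\hat g_k=\frac{I(|X_{(k)}|<\eta)}{k}\sum_{i\le k}Y_{(i)},\qquad T_n=\max_{1\le k\le n}\sqrt k\,\hat g_k,\qquad
\phi_n^*=I(T_n>c_{\alpha,n}),
\]
where $c_{\alpha,n}$ is the $1-\alpha$ quantile of $T_n$ under $P_0$.

\begin{theorem}\label{upper}
The test $\phi_n^*$ has level $\alpha$ for \eqref{ineqnull}, and with $C^*=L+6/\eta$,
\[
\lim_{n\to\infty}\ \inf_{\beta\in[0,1]}\ \inf_{g\in\G(C^*b_\beta,L,\beta)}E_g\phi_n^*=1 .
\]
\end{theorem}

These statements are slightly stronger than the originals. The constant $C_*$ does not depend on $\blo$ or $\bhi$, and Theorem~\ref{upper} is uniform over $[0,1]$ rather than over each $[\varepsilon,1]$. The proofs, in Sections~\ref{pflower} and~\ref{pfupper}, use nothing from the next section.

\section{Extensions}

\subsection{Tied design points}\label{secties}

\citet{A} writes the sum in $\hat g_k$ over all $i$ with $|X_i|\le|X_{(k)}|$, and still divides by $k$. This agrees with our definition when the $|X_i|$ are distinct. Since \eqref{reg} permits atoms, we record that the convention affects only the constant.

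\begin{corollary}\label{ties}
If $\hat g_k$ is defined in this way, Theorem~\ref{upper} holds with $C^*=L+15/\eta^2$.
\end{corollary}

\subsection{The sharp constant}

\citet[Section~2]{A} conjectured that, under more regularity, the two bounds meet at a constant $C(\beta,L)$. The pigeonhole argument reaches this constant once Cauchy--Schwarz is replaced by H\"older's inequality. Suppose, in addition to \eqref{reg}, that $P(|X_1|\le t)/t\to\lambda$ as $t\downarrow0$ and $\sigma(x)\to\sigma_0$ as $x\to0$. Set
\[
C(\beta,L)=\left(\frac{\sigma_0^2L^{1/\beta}(\beta+1)(2\beta+1)}{\lambda\beta^2}\right)^{\beta/(2\beta+1)} .
\]

\begin{theorem}\label{sharp}
For $0<a<1$, Theorem~\ref{lower} holds with $aC(\beta,L)$ in place of $C_*$. There is a sequence of level $\alpha$ tests of \eqref{ineqnull} whose power, for every $a>1$ and $\varepsilon>0$, tends to one uniformly over $\beta\in[\varepsilon,1]$ and $g\in\G(aC(\beta,L)b_\beta,L,\beta)$.
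\end{theorem}

The test is the maximum of kernel statistics that Armstrong suggested, with the kernel of \citet{LT}. We calibrate it by a union bound over a grid of exponents, as \citet{KK} do for confidence intervals.

\section{Proofs}

Throughout, $n$ is large, and
\[
\ell=\log\log n,\qquad\delta=\ell/n,\qquad h_\beta=\delta^{1/(2\beta+1)} .
\]
Then, for all $\beta\in[0,1]$,
\[
b_\beta=h_\beta^\beta,\qquad nh_\beta b_\beta^2=\ell,\qquad\delta\le h_\beta\le\delta^{1/3}<\eta .
\]
Taking limits from the right in \eqref{reg} gives $\eta t\le P(|X_1|\le t)\le t/\eta$ for $0<t<\eta$.

\subsection{Proof of Theorem~\ref{lower}}\label{pflower}

Let $\F_t$ be the $\sigma$-field generated by all the $X_i$ and by the responses $Y_i$ with $|X_i|\le t$.

\begin{lemma}\label{two}
Let $0<t<\eta$ and $|g|\le b\le\sqrt\eta$. If $\psi$ is bounded and $\F_t$-measurable, then
\[
(E_g\psi-E_0\psi)^2\le\bigl(e^{2nb^2t/\eta^2}-1\bigr)E_0\psi^2 .
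\]
\end{lemma}

\begin{proof}
On $\F_t$, the density of $P_g$ with respect to $P_0$ is
\[
\Lambda=\prod_{i:\,|X_i|\le t}\exp\left(\frac{g(X_i)Y_i-g(X_i)^2/2}{\sigma^2(X_i)}\right).
\]
The pairs $(X_i,Y_i)$ are i.i.d., and $e^x\le1+2x$ on $[0,1]$. Integrating over the responses and then the design,
\[
E_0\Lambda^2=\left[E\exp\left(I(|X_1|\le t)\frac{g(X_1)^2}{\sigma^2(X_1)}\right)\right]^n
\le\left[1+\frac t\eta\cdot\frac{2b^2}\eta\right]^n\le e^{2nb^2t/\eta^2}.
\]
Now apply Cauchy--Schwarz to $E_g\psi-E_0\psi=E_0[(\Lambda-1)\psi]$.
\end{proof}

We first choose the scale. Let $M=\lceil\sqrt{\log n}\,\rceil$, let $\blo=\beta_0<\dots<\beta_M=\bhi$ be equally spaced, and put $t_j=h_{\beta_j}$. With $\kappa=2(\bhi-\blo)/9$,
\begin{equation}\label{gap}
t_{j-1}/t_j\le\delta^{\kappa/M}=e^{-(\kappa+o(1))\sqrt{\log n}}=o(1/\ell).
\end{equation}
Let $\psi_j=E_0(\phi_n\mid\F_{t_j})$, that is, $\phi_n$ with the responses outside $[-t_j,t_j]$ integrated out under their null law. Under $P_0$ this is a martingale in $[0,1]$. Its increments are orthogonal, so
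\[
\sum_{j=1}^ME_0(\psi_j-\psi_{j-1})^2=E_0(\psi_M-\psi_0)^2\le1 .
\]
Fix $j$ for which $D=\psi_j-\psi_{j-1}$ has $E_0D^2\le1/M$.

Now take $\beta=\beta_j$ and
\[
g(x)=C_*\bigl(t_j^\beta-|x|^\beta\bigr)_+ .
\]
Since $\bigl||x|^\beta-|x'|^\beta\bigr|\le|x-x'|^\beta$ and $C_*\le L$, this function lies in $\G(C_*b_\beta,L,\beta)\cap\G_{|x|\downarrow}$. It vanishes outside $[-t_j,t_j]$, so the responses there keep their null law, and $E_g\phi_n=E_g\psi_j$. Hence
\begin{equation}\label{split}
E_g\phi_n-E_0\phi_n=(E_gD-E_0D)+(E_g\psi_{j-1}-E_0\psi_{j-1}).
\end{equation}
For $b=C_*b_\beta$, the exponent in Lemma~\ref{two} is $2C_*^2\eta^{-2}\ell t/t_j\le\ell t/(4t_j)$. Apply the lemma to $D$ with $t=t_j$, and to $\psi_{j-1}$ with $t=t_{j-1}$. By \eqref{gap},
\[
E_g\phi_n-E_0\phi_n\le\sqrt{e^{\ell/4}/M}+\sqrt{e^{\ell t_{j-1}/(4t_j)}-1}\le(\log n)^{-1/8}+o(1),
\]
which proves the theorem.\qed

\subsection{Proof of Theorem~\ref{upper}}\label{pfupper}

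The statistic $T_n$ is nondecreasing in each response, and under \eqref{ineqnull} we have $Y_i\le\varepsilon_i$ almost surely. Thus $E_g\phi_n^*\le E_0\phi_n^*\le\alpha$.

Next we bound the critical value. Let $S_k=\sum_{i\le k\wedge n}Y_{(i)}I(|X_{(i)}|<\eta)$. Under $P_0$ and given the design, the summands are independent centered normals with variance at most $1/\eta$. Doob's maximal inequality for the submartingale $\exp(\eta xS_k/m)$ gives
\begin{equation}\label{doob}
P_0\Bigl(\max_{k\le m}S_k>x\Bigr)\le e^{-\eta x^2/(2m)},\qquad x>0.
\end{equation}
If $T_n>u>0$, then $S_k>u\sqrt k$ for some $k\le n$. Rounding $k$ up to a power of two $m$, we get $\max_{k\le m}S_k>u\sqrt{m/2}$. There are at most $\log_2n+2$ possible values of $m$, so
\begin{equation}\label{null}
P_0\bigl(T_n>3\sqrt{\ell/\eta}\bigr)\le(\log_2n+2)\,e^{-9\ell/4}\to0 .
\end{equation}
Hence $c_{\alpha,n}\le3\sqrt{\ell/\eta}$ for large $n$.

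For the power, let $N(t)=\#\{i:|X_i|\le t\}$. This count is binomial, and Chebyshev's inequality gives
\begin{equation}\label{count}
P\bigl(N(t)\notin[\eta nt/2,\ 2nt/\eta]\bigr)\le4/(\eta nt),\qquad0<t<\eta .
\end{equation}
Let $g\in\G(C^*b_\beta,L,\beta)$ and $N=N(h_\beta)$. On $[-h_\beta,h_\beta]$ we have $g\ge(C^*-L)b_\beta=6b_\beta/\eta$. Except with probability $4/(\eta nh_\beta)\le4/(\eta\ell)$, we have $N\ge\eta nh_\beta/2$, and then
\[
T_n\ge\sqrt N\,\hat g_N\ge(6/\eta)\,b_\beta\sqrt N+\xi\ge4\sqrt{\ell/\eta}+\xi,
\qquad\xi=N^{-1/2}\sum_{|X_i|\le h_\beta}\varepsilon_i .
\]
Given the design, $\xi$ is centered with variance at most $1/\eta$, so $\xi\le-\sqrt{\ell/\eta}$ has probability at most $1/\ell$. Therefore $1-E_g\phi_n^*\le4/(\eta\ell)+1/\ell$, uniformly in $\beta$ and $g$.\qed

\subsection{Proof of Corollary~\ref{ties}}

Write $\widetilde T_n$ for the statistic with ties included, and $N_k=N(|X_{(k)}|)$. Its $k$th term is $S_{N_k}/\sqrt k$ when $|X_{(k)}|<\eta$. It is monotone in the responses, and its term at $k=N(h_\beta)$ agrees with that of $T_n$. So only the critical value needs attention.

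Consider the radii $t=\eta2^{-m}$, $m\ge1$, with $nt\ge\sqrt\ell$. By \eqref{count} and a geometric sum, all of them satisfy $\eta nt/2\le N(t)\le2nt/\eta$, except with probability $8/(\eta\sqrt\ell)$. Work on this event, and let $|X_{(k)}|<\eta$. If $|X_{(k)}|$ is at most the smallest radius, then $N_k\le4\sqrt\ell/\eta$. Otherwise $t<|X_{(k)}|\le2t$ for one of the radii. Then $k>\eta nt/2$ and $N_k\le4nt/\eta$, the latter being trivial if $2t=\eta$, so $N_k\le8k/\eta^2$. Thus
\[
\widetilde T_n\le\sqrt8\,\eta^{-1}(T_n)_++\max_{k\le4\sqrt\ell/\eta}(S_k)_+ .
\]
Under $P_0$ the last term is $O_P(\ell^{1/4})$ by \eqref{doob}. By \eqref{null}, the critical value is eventually at most $9\eta^{-3/2}\sqrt\ell$. With $C^*=L+15/\eta^2$, the power calculation gives $\widetilde T_n\ge10\eta^{-3/2}\sqrt\ell+\xi$, and the proof ends as before.\qed

\subsection{Proof of Theorem~\ref{sharp}}

Let $w_{a,\beta}(x)=(b-L|x|^\beta)_+$ with $b=aC(\beta,L)b_\beta$. Uniformly for $\beta$ in compact subsets of $(0,1]$,
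\begin{equation}\label{mass}
nE\,w_{a,\beta}(X_1)^2=n\int_0^b2y\,P(L|X_1|^\beta<b-y)\,dy=(2+o(1))\,a^{2+1/\beta}\sigma_0^2\,\ell ,
\end{equation}
because $\int_0^b2y(b-y)^{1/\beta}dy=2\beta^2b^{2+1/\beta}/[(\beta+1)(2\beta+1)]$.

Let $a<1$, and choose $p\in(1,2]$ and $s<1$ with $a^2p<s$. Repeat Section~\ref{pflower} with $M=\lceil(\log n)^s\rceil$, with $t_j$ the radius of the support of $w_{a,\beta_j}$, and with $g=w_{a,\beta_j}$. The ratios $t_j/h_{\beta_j}$ are bounded away from zero and infinity, so $t_{j-1}/t_j=O(\delta^{\kappa/M})=o(1/\ell)$. By Lemma~\ref{two}, the second term of \eqref{split} still tends to zero. For the first, take $\Lambda$ with $t=t_j$. Since $\sup g\to0$, \eqref{mass} gives
\[
E_0\Lambda^p=\left[E\exp\frac{p(p-1)g(X_1)^2}{2\sigma^2(X_1)}\right]^n\le(\log n)^{p(p-1)a^2+o(1)} .
\]
As $|D|\le1$, we have $E_0|D|^{p/(p-1)}\le E_0D^2\le1/M$. Also $E_0D=0$, and by H\"older's inequality
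\[
|E_gD|\le(\log n)^{(p-1)(a^2-s/p)+o(1)}\to0 .
\]

For the second claim, let $J=\lceil\ell\log n\rceil$. For $\gamma\in\{1/J,2/J,\dots,1\}$ and $w=w_{1,\gamma}$, put
\[
Z_\gamma=\frac{\sum_iw(X_i)Y_i}{\bigl(\sum_iw(X_i)^2\sigma^2(X_i)\bigr)^{1/2}},
\]
with $0/0=0$. Reject when some $Z_\gamma$ exceeds $\sqrt{2\log(J/\alpha)}=(1+o(1))\sqrt{2\ell}$. The normal tail bound, given the design, and a union bound show that the level is $\alpha$.

Fix $1<a'<a$. Given $\beta\in[\varepsilon,1]$ and $g\in\G(aC(\beta,L)b_\beta,L,\beta)$, let $\gamma$ be the largest grid point not exceeding $\beta$. Since $\beta-\gamma=o(1/\log n)$, the ratio of $C(\beta,L)b_\beta$ to $C(\gamma,L)b_\gamma$ tends to one uniformly. So for large $n$, wherever $w(x)>0$,
\[
g(x)\ge a'C(\gamma,L)b_\gamma-L|x|^\gamma\ge a'w(x).
\]
By \eqref{mass}, the sum $\sum_iw(X_i)^2$ has mean $(2+o(1))\sigma_0^2\ell$. Its variance is at most $w(0)^2$ times its mean, hence $o(\ell)$. Thus, given the design, $Z_\gamma$ is normal with variance one and mean at least $(a'+o_P(1))\sqrt{2\ell}$, uniformly in $\beta$ and $g$. The power tends to one.\qed

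\end{document}
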